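# Eleven-Dimensional Supergravity to All Orders in Off-Shell $G_2$ Superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Becker, Guha, Linch and Robbins recovered the scalar potential of eleven-dimensional supergravity from a Chern-Simons term and the $G_2$ Hitchin functional in 4D, $N=1$ superspace. We prove that the entire theory has a description in this superspace. We construct, recursively and as a formal power series around flat space, a local action for finitely many unconstrained and chiral superfields. In components it is the Cremmer-Julia-Scherk action, with all its fermionic terms, plus a quadratic form in auxiliary fields. Given its quadratic part, the action is unique up to superfield redefinitions. The superfields can be chosen to be those of the known linearized theory. The terms containing only the chiral 3-form then sum to the Hitchin functional and the Chern-Simons superpotential.

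## 1 Introduction

The supersymmetry algebra of eleven-dimensional supergravity [1] closes only on the equations of motion. Any correction to the action therefore changes the transformation rules, and the usual superspace arguments about effective actions are unavailable. A natural remedy is to keep four supercharges off shell by using 4D, $N=1$ superfields that depend on seven further coordinates. Marcus, Sagnotti and Siegel did this for ten-dimensional super-Yang-Mills theory [2].

Reference [3] began the corresponding construction for supergravity on $\mathbf R^{4|4}\times Y$. It combined the Chern-Simons invariant of a tensor hierarchy with a lift of the Hitchin functional, and obtained the scalar potential with the supergravity and gravitino superfields frozen. The full quadratic action followed in [4], and its components and supergeometry in [5, 6]. The nonlinear action is known to first order in the gravitino and graviton superfields [7], and a geometric framework for going further was set up in [8]. The Kähler potential, superpotential and moment map have also been described in exceptional generalized geometry [9], without a superspace action. A recent treatment of $N=8$ supergravity in $N=1$ superspace is linearized [10].

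These works leave open whether the expansion can be completed. At each order the Noether procedure might be obstructed, or might call for new auxiliary fields.

In this work we show that it can be completed. We expand around $\mathbf R^{1,3}\times\mathbf R^7$ with constant $G_2$ form $\varphi$, and use the Batalin-Vilkovisky formalism. Call a superfield *standard* if it is unconstrained, or is chiral with only undotted indices, or is the conjugate of such a chiral superfield. Call a functional *manifest* if it is a sum of local D-terms and F-terms without explicit $\theta$. We establish the following.

**I. Existence.** There is a finite set of standard superfields (fields, ghosts and antifields) and a manifest formal power series $S=S_2+S_3+\cdots$ that solves the master equation. Its classical part is

$$S_{\rm cl}=S_{11}[h,\psi,C]+\tfrac12\int d^{11}x\;a\cdot a . \tag{1.1}$$

Here $S_{11}$ is the complete action of [1]. The variables $(h,\psi,C,a,\sigma)$ are related to the superfield components by a local, formally invertible redefinition. The $a$ are auxiliary, with a constant nondegenerate quadratic form, and the $\sigma$ are Stückelberg fields. The manifest supersymmetries become four of the thirty-two, up to gauge transformations and equations of motion.

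**II. Uniqueness.** Any two manifest solutions that are related by a component canonical transformation with trivial linear part are related by a manifest one.

**III. Field content.** One may take the superfields and the quadratic action to be those of [4]. The interactions then require no auxiliary fields beyond the $201|56$ found in [5].

**IV. Hitchin functional.** With this choice, and after a holomorphic redefinition, the terms containing only the chiral 3-form $\Phi$ are

$$\kappa^2S_\Phi=-3\int d^{11}x\,d^4\theta\,\sqrt{g(\varphi+{\rm Im}\,\Phi)}-\Big(\frac i8\int d^4x\,d^2\theta\int_Y\Phi\wedge d\Phi+{\rm h.c.}\Big). \tag{1.2}$$

This is the action of [3] restricted to the same field. Statements I and II are independent of [3–7]. Statements III and IV use the linearized results quoted in section 2.3.

Several of our tools come from earlier work. On-shell supersymmetry is encoded by constant ghosts as in [11]. The vanishing of supersymmetry cohomology that we need is a version of Brandt's result for "QDS" multiplets [12]; see also [13]. We give a direct proof. Pure spinor methods provide manifestly supersymmetric actions [14] and models of arbitrary multiplets [15], but with infinitely many component fields. The master action is also the starting point of the recent approach to auxiliary fields in [16].

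Section 2 puts the free theory in superspace, and section 3 constructs the interactions. Section 4 derives the Hitchin functional and the potential, and section 5 discusses consequences and limitations. Four lemmas used along the way are proved in appendix A.

## 2 Superfields and Components

All functionals are local and translation invariant unless stated otherwise, and are taken modulo total derivatives. A subscript $n$ denotes the order in the fields. Everything is covariant under $\mathcal G=SL(2,\mathbf C)\times G_2$. Since $\mathcal G$ is reductive, solutions of linear equations can always be chosen covariantly. We assign dimension $1$ to $\partial$, $0$ to $h$ and $C$, $\frac12$ to $\psi$ and $-\frac12$ to $\theta$. The Lagrangian then has dimension 2.

### 2.1 Component Action

We use a symmetric frame, so there are no Lorentz ghosts. Let $E$ be the finite-dimensional space of the fields $h,\psi,C$, their ghosts, and all antifields. Ghost numbers range from $-4$ to $3$.

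We take two facts from the general theory [17]. First, $S_{11}$ extends to a local solution $S^c$ of the master equation $(S^c,S^c)=0$. Second, a cocycle of ghost number $-1$ is exact if it acts on the classical fields by a gauge transformation plus equations of motion. We write $s_0$ for the bracket with the quadratic master action. On $E$, every term of $s_0$ contains a derivative.

Let $\eta$ be the $G_2$-invariant spinor, and let $\xi^\alpha,\bar\xi^{\dot\alpha}$ be constant commuting ghosts of dimension $-\frac12$. Define $q$ as the derivative of $S^c$ along the shift of the supersymmetry ghost by $\xi\otimes\eta+{\rm c.c.}$ Differentiating the master equation gives

$$(S^c,q)=0 . \tag{2.1}$$

The shift is a Killing spinor, so $q$ begins at quadratic order. It generates the four supersymmetries of interest. Below, the ghost number of a functional counts only its fields unless we say "total".

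Let $\mathcal P$ generate translations along $\xi\sigma^a\bar\xi$. It commutes with all our functionals. The linearized supersymmetries close on shell, so $\frac12(q_2,q_2)-\mathcal P$ is $s_0$-exact. This solves

$$\tfrac12(\mathbb S^c_2,\mathbb S^c_2)=\mathcal P,\qquad \mathbb S^c_2=S^c_2+q_2+O(\xi^2), \tag{2.2}$$

through order $\xi^2$. The obstruction at order $\xi^k$ has ghost number $1-k$, and is exact for $k\ge3$ by Lemma 2. The series in $\xi$ terminates because ghost numbers are bounded below.

With $p=\partial$, the operator $\mathbb D=(\mathbb S^c_2,\cdot)$ is a matrix with entries in $A=\mathbf R[p,\xi,\bar\xi]$. In a suitable normalization,

$$\mathbb D^2=\mathsf w:=\xi\sigma^a\bar\xi\,p_a . \tag{2.3}$$

By a *multiplet* we mean a finite graded $\mathcal G$-module with an invariant operator obeying (2.3), of total ghost number one and dimension zero. Maps of multiplets may depend on $\xi$. A finite complex of standard superfields is a special multiplet, with $\mathbb D=s_0+\delta$ and $\delta=\xi Q+\bar\xi\bar Q$.

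### 2.2 Superfields for the Free Theory

By Lemma 4 there is a homotopy equivalence of multiplets $f:P\to E$, where $P$ is a minimal finite complex of standard superfields. We must equip $P$ with an antibracket.

Let $\dagger$ denote the formal adjoint, which exchanges fields and antifields. The antifield of a standard superfield is standard, so $P^\dagger$ is again a minimal complex. The antibracket on $E$ is defined by a pairing $\omega:E\to E^\dagger$, and $f^\dagger\omega f:P\to P^\dagger$ is a homotopy equivalence. By Lemma 4 it is homotopic to a manifest chain map $\omega_P$. Averaging with the adjoint gives $\omega_P$ the graded symmetry of $\omega$.

Since both complexes are minimal, Lemma 4 shows that $\omega_P$ is an isomorphism. It identifies the superfields of negative ghost number with the antifields of the others. If $Z$ denotes all the superfields, the action $S_2=\frac12\omega_P(Z,s_0Z)$ is manifest and solves the master equation.

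To compare with components, set $\xi=0$ and let $g:E\to P$ be a homotopy inverse of $f$. Then

$$g^\dagger\omega_P\,g=\omega\,(1+\nu),$$

with $\nu$ self-adjoint and null-homotopic. Every entry of $\nu$ contains a derivative, because every entry of $s_0$ on $E$ does. As $\nu$ preserves dimension and $E$ is finite, $\nu$ is nilpotent. Hence $g(1+\nu)^{-1/2}$ is a local chain map, homotopic to $g$, that preserves the pairing exactly.

The orthogonal complement of its image is a contractible complex of graded free $\mathbf R[p]$-modules. It therefore splits into Stückelberg pairs, and auxiliary fields whose kinetic operator has a local inverse. The same square-root argument makes that operator constant. After a local linear canonical transformation we thus have

$$S_2=S^c_2+S_{\rm triv},\qquad \mathcal Q=q_2+s_0b . \tag{2.4}$$

Here $S_{\rm triv}$ consists of $\frac12a\cdot a$ and algebraic Stückelberg terms, $\mathcal Q$ generates $\delta$, and $b$ is a quadratic functional linear in $\xi$. The second equation is the order-$\xi$ part of the statement that $f$ commutes with $\mathbb D$.

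Equation (2.4) is all that section 3 needs from the free theory.

### 2.3 The $G_2$ Prepotentials

We now check that the model of [4] also satisfies (2.4). Its prepotentials are real $H_a,X,V_{ij},\mathcal V^i$, chiral $\Phi_{ijk},\Sigma_{\alpha i}$, and an unconstrained $\Psi_{\alpha i}$. With $d$ the differential on $Y$, their gauge transformations are [6]

$$\begin{aligned}
\delta H_{\alpha\dot\alpha}&=D_\alpha\bar L_{\dot\alpha}-\bar D_{\dot\alpha}L_\alpha, &
\delta\Psi_\alpha&=\Xi_\alpha+D_\alpha\Omega+2i\,dL_\alpha,\\
\delta X&={\rm Im}\,D^\alpha\Upsilon_\alpha+2\,{\rm Re}\,D^\alpha L_\alpha, &
\delta\Sigma_\alpha&=-\tfrac14\bar D^2D_\alpha U+d\Upsilon_\alpha-\Xi_\alpha,\\
\delta V&={\rm Im}\,\Lambda-dU+\iota_{{\rm Im}(\Omega+2\lambda)}\varphi, &
\delta\mathcal V&={\rm Re}\,(2\lambda-\Omega),\\
\delta\Phi_{ijk}&=(d\Lambda)_{ijk}-\tfrac i2(*\varphi)_{ijkl}\bar D^2\bar\Omega^l .
\end{aligned}\tag{2.5}$$

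The parameters $\Lambda_{ij},\lambda^i,\Upsilon_\alpha,\Xi_{\alpha i}$ are chiral, $U_i$ is real, and $L_\alpha,\Omega_i$ are unconstrained. We quote the following from [4–6].

1. The components are equivalent, by a local linear map, to $h,\psi,C$, together with $201|56$ gauge-invariant auxiliary fields and compensators. The transformations (2.5) act as the linearized eleven-dimensional gauge transformations and as shifts of the compensators. The internal metric is that of the 3-form $\varphi+{\rm Im}\,\Phi$.
2. The quadratic action is invariant under (2.5). Its restriction to $\Phi$ is the quadratic part of (1.2). Eliminating the bosonic auxiliary fields gives the bosonic part of the linearized $S_{11}$. The fermionic auxiliary fields are a spinor and its Lagrange multiplier.
3. When the auxiliary fields are eliminated, the manifest supersymmetry becomes the linearized eleven-dimensional one, up to gauge transformations.

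These facts also force the gravitino kinetic operator to be that of Rarita and Schwinger. Both operators complete the same bosonic action under the same transformations, so their difference annihilates $\delta\psi$ for all $h$, $C$ and $\xi$. At $p^2\ne0$ the kinetic operators of $S_{11}$ are invertible modulo gauge transformations. By supersymmetry, the $\delta\psi$ then span all gravitini modulo gauge transformations, provided that only a pure gauge $\psi$ has pure gauge $\delta h$ and $\delta C$. It suffices to check this at one momentum.

Take $p$ along the time direction and $\psi_0=0$. Let $\pi$ project onto $\eta$. For spatial indices $A,B,C$ the conditions are

$$\pi\Gamma_{(A}\psi_{B)}=0,\qquad \pi\Gamma_{[AB}\psi_{C]}=0 .$$

The projector commutes with $\Gamma_r$ for $r=1,2,3$. The components $(rr)$ and $(ri)$ give $\pi\psi_r=0$ and $\pi\Gamma_i\psi_r=-\Gamma_r\pi\psi_i$. The component $(rsi)$ then reads $3\Gamma_{rs}\pi\psi_i=0$. Since $\eta$ and $\Gamma_i\eta$ span the internal spinors, $\psi_r=0$. Finally, $(rij)$ and $(ij)$ give $\pi\Gamma_i\psi_j=0$, so $\psi_j=0$ as required.

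It remains to find the ghosts for ghosts. Consider parameters that are built by differential operators from arbitrary functions and that leave all prepotentials inert. We may test them on functions of compact support.

The condition $\delta H=0$ makes $\bar D_{\dot\alpha}L_\alpha$ a superconformal Killing vector, which must then vanish. So $L$ is chiral, and we remove it with the trivial combination $(L,\Xi,\Upsilon)=(\ell,-2i\,d\ell,-2i\ell)$. Next, $\delta\Psi=0$ gives $D^2\Xi=0$, hence $\Box\Xi=0$ and $\Xi=0$. So $\Omega$ is antichiral, and we remove it with the trivial combination $(\Omega,\lambda)=(2\bar\mu,\mu)$, where $\mu$ is chiral. Then $\delta\mathcal V=0$ gives $\lambda=0$.

What is left is the abelian hierarchy. The super-de Rham complex [18] is exact, since in Wess-Zumino gauge it is the ordinary one. The remaining solutions are therefore

$$(\Lambda,U,\Upsilon_\alpha)=\big(d\Lambda_1,\ {\rm Im}\,\Lambda_1-dU_0,\ -\tfrac14\bar D^2D_\alpha U_0\big),$$

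with $\Lambda_1$ chiral and $U_0$ real. The only further relation is $(\Lambda_1,U_0)=(d\Lambda_0,{\rm Im}\,\Lambda_0)$ with $\Lambda_0$ chiral.

The ghosts thus form a finite resolution by standard superfields. By fact 1, the component ghosts and the compensator shifts resolve the same module, and two graded free resolutions differ by trivial pairs. This gives the first equation of (2.4). The second follows from fact 3 and the exactness criterion of section 2.1.

We may cancel the algebraic pairs $(\Xi,\Sigma)$, $(\ell,\Upsilon)$, $(\mu,\lambda)$ and $(\Omega;\mathcal V,V_{\mathbf 7})$. The remaining superfields, apart from antifields, are:

| ghost number | unconstrained | chiral | real components |
|---|---|---|---|
| 0 | $H_a,\ X,\ \Psi_{\alpha i},\ V_{\mathbf{14}}$ | $\Phi$ | 1032 |
| 1 | $L_\alpha,\ U_i$ | $\Lambda$ | 344 |
| 2 | $U_0$ | $\Lambda_1$ | 72 |
| 3 | none | $\Lambda_0$ | 8 |

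As a check, the alternating sum is $752$, in agreement with the $376+376$ off-shell components of [5]. The chiral superfields and their antifields make up the de Rham complex of $Y$, as expected from the maximal twist of the theory [19].

## 3 Action

Take any free superfield theory satisfying (2.4), and use that identification to regard $S^c+S_{\rm triv}$ as a functional of its components. This functional solves the master equation and has the manifest quadratic part $S_2$. Its interactions are not yet invariant under $\delta$.

### 3.1 Extended Master Equation

Set $q'=q+(S^c+S_{\rm triv},b)$. By (2.1) and (2.4), this is a cocycle with quadratic part $\mathcal Q$. We seek

$$\mathbb S=S^c+S_{\rm triv}+q'+\sum_{k\ge2}\mathbb S^{(k)},\qquad \tfrac12(\mathbb S,\mathbb S)=\mathcal P, \tag{3.1}$$

where $\mathbb S^{(k)}$ has degree $k$ in $\xi,\bar\xi$ and is at least cubic in the fields.

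The equation already holds in $\xi$-degrees zero and one. It also holds at quadratic order, because $\frac12(\mathcal Q,\mathcal Q)=\mathcal P$. Order the remaining terms of the error first by $n$ and then by $k$. By the Jacobi identity, the lowest one is $s_0$-closed. It has $n\ge3$ and ghost number $1-k<0$, so it is exact by Lemma 2. We cancel it by a choice of $\mathbb S_n^{(k)}$ and continue.

This solves (3.1). At each order $n$ only finitely many $k$ occur, since ghost numbers are bounded below.

### 3.2 Manifest Supersymmetry

We now remove the $\xi$-dependence of the interactions. Suppose that $\mathbb S_m=S_m$ is independent of $\xi$ for $3\le m<n$. At order $n$, equation (3.1) reads

$$(s_0+\delta)\,\mathbb S_n=-\tfrac12\sum_{\substack{l+m=n+2\\ l,m\ge3}}(S_l,S_m). \tag{3.2}$$

The right-hand side is independent of $\xi$. If $k$ is the highest $\xi$-degree in $\mathbb S_n$, it follows that $\delta\,\mathbb S^{(k)}_n=0$.

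Lemma 1 provides a linear operator $\mathsf h$ with $\delta\mathsf h=1$ on $\delta$-closed functionals of positive $\xi$-degree. If $k>0$, apply the canonical transformation generated by $B=\mathsf h\,\mathbb S_n^{(k)}$. It preserves $\mathcal P$, and hence the equation in (3.1). It leaves lower orders unchanged, and at order $n$ it gives

$$\mathbb S_n\ \longrightarrow\ \mathbb S_n-(s_0+\delta)B .$$

The highest $\xi$-degree has dropped. After finitely many steps the vertex is

$$S_n=\sum_{k\ge0}(-s_0\mathsf h)^k\,\mathbb S_n^{(k)} . \tag{3.3}$$

It is independent of $\xi$, and (3.2) now says that $\delta S_n=0$. By Lemma 1 it is manifest. The successive transformations have increasing order, so their product is a well-defined formal series. We arrive at

$$\mathbb S=S+\mathcal Q,\qquad (S,S)=0,\qquad \delta S=0 . \tag{3.4}$$

At $\xi=0$ the product is a local canonical transformation taking $S^c+S_{\rm triv}$ to $S$. It preserves ghost number, so it restricts to a redefinition of the classical fields when ghosts and antifields vanish. This gives (1.1). Its order-$\xi$ part shows that $\mathcal Q$ is the image of $q$ up to an exact term. We have proved statement I and, using section 2.3, statement III.

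For uniqueness, let $S'=e^{{\rm ad}B}S$ be manifest, with $B$ at least cubic, and suppose that $S'$ agrees with $S$ below order $n$. If $B$ starts at an order $m<n$, then $s_0B_m=0$, so $B_m=s_0B'$ by Lemma 2. The transformation generated by $(S,B')$ fixes $S$ and can be used to raise $m$. We may therefore assume $m=n$. Then $S'_n-S_n=-s_0B_n$, and Lemma 3 lets us replace $B_n$ by a manifest generator. Induction on $n$ proves statement II.

## 4 Hitchin Functional and Scalar Potential

We use the superfields in the table. The classical ones other than $\Phi$ have negative dimension: $-1$ for $H,X,V$ and $-\frac12$ for $\Psi$. When they vanish, dimensional analysis leaves $\int d^4\theta\,K(\Phi,\bar\Phi)$, with no derivatives, and a superpotential with one $y$-derivative. We determine both to all orders.

Let $W$ be the part of $S$ under $\int d^2\theta$ that contains only chiral superfields and no $D$ or $\partial_a$. The bracket of a D-term with a manifest functional is a D-term. D-terms vanish when only $x$-independent chiral superfields are switched on. Hence $W$ solves the master equation by itself.

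Its quadratic part is the abelian Chern-Simons action of

$$\mathcal A=\Lambda_0+\Lambda_1+\Lambda+\Phi+\text{antifields},$$

with differential $s_0\mathcal A=d\mathcal A$ up to normalizations. The cohomology of this differential on local functions is generated by the undifferentiated $\Lambda_0$. This field is anticommuting, so there is no cohomology at order $n\ge2$. By the descent equations the same holds for local functionals. The terms $W_3,W_4,\dots$ are therefore successively exact, and we remove them with canonical transformations generated by F-terms. On $\Phi$ this is a holomorphic redefinition, after which the superpotential is that of (1.2).

To find $K$, we extract global symmetries from the gauge symmetry. Let $\beta$ generate the ghost shift

$$\Lambda\to\Lambda+c+i\,\iota_v\varphi , \tag{4.1}$$

where $c$ is a real 2-form and $v$ a real vector, both independent of $x$ and $\theta$. By (2.5), its linearized effect on the classical superfields is just $\delta\Phi=dc+i\mathscr L_v\varphi$. In components it is a 3-form gauge transformation and a diffeomorphism.

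First take $c$ and $v$ constant. Then $(S,\beta)$ is a manifest cocycle that begins at quadratic order. In the component theory these parameters act by translation along $v$. The equivalence of section 3 therefore shows that the quadratic part of $(S,\beta)$ is cohomologous to the translation generator $\mathcal P_v$. Applying Lemmas 2 and 3 order by order gives a manifest $B$, at least quadratic and linear in $(c,v)$, such that

$$(S,\beta-B)=\mathcal P_v . \tag{4.2}$$

Now let $c$ and $v$ be affine functions of $y$ in the integrands of $\beta$ and $B$, and put $T=(S,\beta-B)$. This is automatically a manifest symmetry of $S$. By (4.2), it differs from the generator of $v^i(y)\partial_i$ by a functional that is unchanged under translations of $y$.

This remainder preserves dimension. It cannot generate the superfields of negative dimension from $\Phi$ alone, so $T$ is a symmetry of $S_\Phi$. It acts as

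$$\delta\Phi=v^i\partial_i\Phi+k(\Phi),$$

where $k$ is holomorphic and contains no derivatives.

The F-term part of $T$ is a symmetry of $W$. So is the Lie derivative $\mathscr L_v\mathcal A$ combined with the same constant shift of $\Phi$. Their difference is a translation-invariant cocycle of order at least two, and is therefore exact.

To see that it vanishes, define weight as ghost number plus dimension. All components of $\mathcal A$ have weight zero, and $\partial_i$ has weight one. The difference has an integrand of weight zero, so a primitive would have weight $-1$. No such functional exists. We conclude that

$$\delta\Phi=\mathscr L_v(i\varphi+\Phi)+dc . \tag{4.3}$$

The superpotential is invariant under (4.3), so the D-term is invariant too. Equivalently, its Kähler metric obeys

$$\mathscr L_{k+\bar k}\,K_{I\bar J}=(\partial_iv^i)\,K_{I\bar J}, \tag{4.4}$$

where $I$ labels the 35 components of $\Phi$. The Kähler metric of $-3\kappa^{-2}\sqrt{g(\varphi+{\rm Im}\,\Phi)}$ obeys the same equation, and the two agree at $\Phi=0$ by fact 2.

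The $GL(7)$ orbit of $\varphi$ is open, so the fields $k+\bar k$ span all 70 real directions at the origin. By (4.4), the lowest Taylor term of the difference of the two metrics is then annihilated by every constant derivative. It is thus constant, and hence zero. The two Kähler potentials differ by a Kähler transformation, which proves statement IV.

The potential now follows from (1.1) without freezing any superfield. The change of variables is Lorentz covariant and translation invariant. It maps $x$-independent Lorentz scalars to configurations $ds^2=e^{2\Delta}dx^2+g_{ij}dy^idy^j$ with an internal 3-form. Eliminating the auxiliary fields gives, up to a total derivative,

$$-\kappa^2V=\sqrt g\,e^{4\Delta}\Big[\tfrac12R(g)+6(\partial\Delta)^2-\tfrac1{4\cdot4!}F_{ijkl}^2\Big]. \tag{4.5}$$

At $\Delta=0$ this is the potential of [3]. The superfluous scalars discussed in that paper are, at linear order, among the $\sigma$. Equation (1.1) shows that they decouple at every order.

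## 5 Discussion

We have shown that eleven-dimensional supergravity has a local off-shell action in 4D, $N=1$ superspace, with finitely many superfields, to all orders in the fields. Its vertices are given by (3.3), and each step of the recursion is a finite linear problem. The Hitchin functional and the Chern-Simons superpotential, which were the starting ansatz of [3], follow from the construction.

The redefinition in (1.1) is translation invariant, so it commutes with toroidal reduction. Dropping the dependence on one or all of the $y^i$ gives all-orders $N=1$ superspace actions for type IIA supergravity and for four-dimensional $N=8$ supergravity in its undualized form.

The construction also applies to higher-derivative corrections, because section 3 never uses the dimension of the interactions. Consider any local, Lorentz-invariant formal deformation of $S^c$ that leaves the quadratic action and the linearized supersymmetry unchanged. It can be written as D-terms and F-terms of the same superfields, with $\delta$ undeformed. Moreover, the cohomology argument for $W$ holds for any number of $y$-derivatives. All such corrections to the superpotential can therefore be removed by a superfield redefinition. Around flat space, this supplies the superspace structure assumed in the non-renormalization argument of [20].

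The result has limitations. The action is a formal series, and we have summed only its $\Phi$ sector. We make no claim about convergence or about global questions on a curved $Y$. The off-shell supersymmetry is the rigid $N=1$ algebra; the full gauge algebra satisfies the master equation but may be open. Finally, beyond quadratic order we have not matched the terms containing the other superfields to the closed expressions of [3, 7]. Those terms depend on the choice of variables, and the geometry of [8] is a natural place to look for a choice in which the whole series can be summed.

## A Cohomology Toolbox

Translations act trivially on our functionals, so $\delta^2=0$ on them. If $S_2$ is manifest, then $(s_0+\delta)^2=0$ as well.

**Lemma 1.** *On Lorentz-invariant functionals of order $n\ge2$ in standard superfields, polynomial in $\xi$ and $\bar\xi$, the cohomology of $\delta$ vanishes in positive $\xi$-degree. In degree zero it consists of the manifest functionals.*

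*Proof.* We complexify and polarize, so that the functional is linear in $n$ labelled superfields. Let $\mathcal N$ be the space of multilinear expressions in the last $n-1$ of them and their $D$, $\bar D$ and $\partial$ derivatives.

Suppose one argument $U$ is unconstrained, and list it first. After integration by parts, the functional is uniquely $\int d^{11}x\,d^4\theta\,UJ$ with $J\in\bigwedge[\theta,\bar\theta]\otimes\mathcal N$. Supersymmetry acts only on the explicit $\theta$'s, as $\xi\partial_\theta+\bar\xi\partial_{\bar\theta}$ up to signs. Its anticommutator with $\theta\partial_\xi+\bar\theta\partial_{\bar\xi}$ counts the total degree in these variables. The cohomology is therefore $\mathcal N$, which gives the D-terms.

Otherwise, conjugating if necessary, take the first argument $\Phi$ to be chiral. The functional is uniquely $\int d^{11}x\,d^2\theta\,(\Phi J)|_{\bar\theta=0}$ with $J\in\bigwedge[\theta]\otimes\mathcal N$. Now $\delta$ acts as $\xi\partial_\theta+\bar\xi\bar D$. The first term removes $\theta$ and $\xi$ as before, leaving the complex $(\mathcal N[\bar\xi],\bar\xi\bar D)$.

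If some argument is antichiral, $\mathcal N$ is free over the exterior algebra of the $\bar D_{\dot\alpha}$. The cohomology is then $\bar D^2\mathcal N$ in degree zero, which again gives D-terms.

If all arguments are chiral, $\mathcal N$ is generated by commuting momenta $p_{A\dot\alpha}$ and anticommuting derivatives $d_A$, where $A$ combines an argument label and an undotted index. The $y$-derivatives and the superfield indices are inert under the dotted $SL(2)$. Put

$$\bar D_{\dot\alpha}=p_{A\dot\alpha}\frac{\partial}{\partial d_A},\qquad \mathsf S^{\dot\alpha}=d_A\frac{\partial}{\partial p_{A\dot\alpha}} .$$

These are adjoint in the Fock inner product. With $n_p$ and $n_d$ the number operators,

$$\{\bar D_{\dot\alpha},\mathsf S^{\dot\beta}\}=p_{A\dot\alpha}\frac{\partial}{\partial p_{A\dot\beta}}+\delta_{\dot\alpha}^{\dot\beta}\,n_d .$$

On $SL(2)$ invariants, the traceless part of $p_{A\dot\alpha}\,\partial/\partial p_{A\dot\beta}$ equals that of $\bar\xi^{\dot\beta}\partial/\partial\bar\xi^{\dot\alpha}$. On invariants of degree $k$ in $\bar\xi$ this gives

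$$\Big\{\bar\xi^{\dot\alpha}\bar D_{\dot\alpha},\ \mathsf S^{\dot\beta}\frac{\partial}{\partial\bar\xi^{\dot\beta}}\Big\}=k\Big(1+\frac k2+\frac{n_p}2+n_d\Big)+\mathsf S^{\dot\alpha}\bar D_{\dot\alpha}. \tag{A.1}$$

For $k>0$ this operator is strictly positive, and it preserves finite-dimensional subspaces of fixed degree. It is thus invertible, and the cohomology vanishes. For $k=0$ the cocycles are the chiral elements of $\mathcal N$, which give the F-terms. ∎

**Lemma 2.** *For the free theory on $E$, or any homotopy equivalent complex, the cohomology of $s_0$ on functionals of order $n$ vanishes at ghost number $<0$ if $n\ge3$, and at ghost number $<-1$ if $n=2$.*

*Proof.* The multilinear functionals form a finite free complex over the polynomial ring

$$R_n=\mathbf C[p_1,\dots,p_n]\big/\big(\textstyle\sum_k p_k\big).$$

It is the tensor product of $n$ copies of the momentum-space complex $E(p_k)$, and the functionals of order $n$ are a direct summand.

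For $p^2\neq0$, the complex $E(p)$ is exact. For nonzero null $p$, its cohomology consists of the physical polarizations and their antifields, in degrees $0$ and $-1$. For $p=0$ it lies in degrees $\ge-4$.

Suppose the lowest nonzero cohomology is $H^i$. Choose an associated prime $\mathfrak p$ of $H^i$, of height $t$, and localize there. If $\mathbf k$ is the residue field, the complex $R{\rm Hom}(\mathbf k,-)$ has the nonzero cohomology ${\rm Hom}(\mathbf k,H^i)$ in degree $i$. Since the local ring is regular, this complex is the fiber at $\mathfrak p$ shifted by $t$. The fiber therefore has cohomology in degree $i-t$.

It follows that all momenta are null at $\mathfrak p$. If $j$ of them vanish and $m=n-j$ do not, then

$$i\ge t-4j-m .$$

There are three cases, since momentum conservation excludes $m=1$.

- If $m=0$, then $t=11(n-1)\ge4n$, so $i\ge0$.
- If $m\ge2$ and $j\ge1$, eliminating one nonzero momentum gives $t\ge11j+m-1$, so $i\ge0$.
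- If $j=0$, then $t\ge n-1$, so $i\ge-1$. For $n\ge3$, the function $p_n^2=(p_1+\dots+p_{n-1})^2$ does not vanish identically on the irreducible product of $n-1$ null cones. Hence $t\ge n$ and $i\ge0$. ∎

**Lemma 3.** *Let $O=s_0B$ be manifest, with ghost number $0$ and order $n\ge3$, or with ghost number $-1$ and order $n\ge2$. Then $B$ can be chosen manifest.*

*Proof.* The functional $\delta B$ is $s_0$-closed, so Lemma 2 gives $\delta B=-s_0B^{(1)}$. In the same way $\delta B^{(k)}=-s_0B^{(k+1)}$. The sequence terminates, and its sum $\mathbb B=B+B^{(1)}+\cdots$ obeys $(s_0+\delta)\mathbb B=O$. The term of highest $\xi$-degree in $\mathbb B$ is $\delta$-closed. By Lemma 1 we can remove it by subtracting an $(s_0+\delta)$-exact term, as in section 3.2. Repeating this leaves a $\xi$-independent, $\delta$-closed primitive, which is manifest. ∎

For the last lemma, note that multiplets are graded $\mathcal G$-equivariant matrix factorizations of $\mathsf w$. Their homotopy category $\mathcal T$ is triangulated. We use its equivalence with the singularity category of $A/(\mathsf w)$, in the equivariant form of [21].

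This equivalence gives an exact functor ${\rm St}$ from bounded complexes of finitely generated graded equivariant $A/(\mathsf w)$-modules to $\mathcal T$. Every object is ${\rm St}(M)$ for some module $M$, and ${\rm St}$ commutes with tensoring by finite free complexes. If $\mathsf w$ lies in the ideal of a regular sequence, ${\rm St}$ sends the quotient by that sequence to the Koszul factorization. After complexification,

$${\rm St}\big(A/(\xi)\big)=\Big(A\otimes\textstyle\bigwedge[\theta],\ \xi\partial_\theta+\theta\sigma^a\bar\xi\,p_a\Big)$$

is a chiral superfield. Likewise, $A/(\bar\xi)$ gives an antichiral superfield and $A/(\xi,\bar\xi)$ an unconstrained one.

**Lemma 4.** *Every multiplet is homotopy equivalent to a finite complex of standard superfields. The complex can be chosen minimal, meaning that no entry of $s_0$ is an isomorphism between irreducible superfields. Every map of multiplets between such complexes is homotopic to a manifest one. A manifest homotopy equivalence between minimal complexes is an isomorphism.*

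*Proof.* Let $\mathcal S$ be the additive category of standard superfields and invariant manifest operators of dimension zero. Maps between two superfields are bilinear functionals of one and the antifield of the other. By Lemma 1 there are no classes of maps in $\mathcal T$ between them that shift ghost number, and those that preserve it are the morphisms of $\mathcal S$. Induction on the length of the complexes shows that the bounded homotopy category $K^b(\mathcal S)$ embeds fully in $\mathcal T$. This is the usual argument for tilting subcategories.

A dimension-zero endomorphism of an irreducible superfield is constant, so $\mathcal S$ is a Krull-Schmidt category. The statements about minimal complexes are standard for such categories. Moreover, $K^b(\mathcal S)$ is idempotent complete [22], so its image is closed under cones and direct summands.

It remains to show that this image contains every multiplet $\mathcal X$. We may work over $\mathbf C$, because the complexification of $\mathcal X$, viewed as a real multiplet, is $\mathcal X\oplus\mathcal X$.

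Differentiating (2.3) gives

$$\{\mathbb D,\partial\mathbb D/\partial p_a\}=\xi\sigma^a\bar\xi .$$

Thus the four products $\xi^\alpha\bar\xi^{\dot\alpha}$ act null-homotopically on every factorization. Taking their cones one at a time, as in [23], shows that $\mathcal X$ is a direct summand of $\mathcal X\otimes{\rm Kos}(\xi\bar\xi)$. Averaging makes the splitting equivariant.

Write $\mathcal X={\rm St}(M)$. The homology modules of $M\otimes{\rm Kos}(\xi\bar\xi)$ are finitely generated and are annihilated by all $\xi^\alpha\bar\xi^{\dot\alpha}$. Each such module $M'$ has the submodule $(\xi)M'$, annihilated by $\bar\xi$, with quotient annihilated by $\xi$. The rings $A/(\xi)$ and $A/(\bar\xi)$ are polynomial rings, so by Hilbert's syzygy theorem these pieces have finite equivariant free resolutions over them. Hence $\mathcal X$ is built by cones and summands from chiral and antichiral superfields with arbitrary Lorentz indices.

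Finally we remove the dotted indices of the chiral superfields. The Koszul resolution in $\bar\xi$ is

$$0\to A/(\xi)\to A/(\xi)\otimes(0,\tfrac12)\to A/(\xi)\to A/(\xi,\bar\xi)\to0 .$$

Tensor it with a representation of dotted spin $j$. This expresses a chiral superfield of dotted spin $j+\frac12$, by cones and summands, in terms of chiral superfields of dotted spin $j$ and an unconstrained superfield. Induction on $j$, together with the conjugate argument, completes the proof. ∎
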